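\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ddc}{\mathrm{dd}^c}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{mainth}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Lyapunov exponents and periodic points]{Approximation of Lyapunov exponents by periodic points at the optimal exponential rate}
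\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an endomorphism of $\bP^k(\bC)$ of degree $d>1$, we show that the repelling points of period $n$ approximate the sum of the Lyapunov exponents with error at most $d^{-n}e^{O(\sqrt{n\log n})}$, locally uniformly in the map. The exponential rate is optimal. This extends the rate in Okuyama's one-dimensional formula to every dimension. The same proof shows that at most $d^{(k-1)n+o(n)}$ points of period $n$ are non-repelling. In dimension one, we prove Okuyama's formula over valued fields of arbitrary characteristic and show that its error term is attained.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article determines, in every dimension, the exponential rate at which the multipliers of periodic points approximate the sum of the Lyapunov exponents. Let $f$ be a holomorphic endomorphism of $\bP^k=\bP^k(\bC)$ of algebraic degree $d>1$, with equilibrium measure $\mu_f$. The sum of the Lyapunov exponents of $\mu_f$ is
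\begin{gather*}
 L(f):=\int\log|\Jac f|\,\rd\mu_f,
\end{gather*}
where $|\Jac f|$ is the modulus of the complex Jacobian determinant in the Fubini--Study metric. For $k=1$ this is the chordal derivative $f^\#$. In that case the definition makes sense over any algebraically closed, complete and non-trivially valued field $K$, with $\mu_f$ a measure on the Berkovich projective line.

We write $\Fix(f^n)$ for the set of fixed points of $f^n$. A point $w\in\Fix(f^n)$ is \emph{repelling} if all eigenvalues of $D_wf^n$ have modulus $>1$, and $R(f^n)$ is the set of such points. The subsets of points of exact period $n$ are denoted by $\Fix^*(f^n)$ and $R^*(f^n)$.

For $k=1$ and $K$ of characteristic $0$, Okuyama \cite[Theorem 1]{Oku15} proved that, as $n\to\infty$,
\begin{align}
 L(f)&=\frac{1}{nd^n}\sum_{w\in\Fix(f^n):\,(f^n)'(w)\ne0}\log|(f^n)'(w)|+O(nd^{-n}),\label{eq:oku}\\
 L(f)&=\frac{1}{nd^n}\sum_{w\in\Fix^*(f^n)}\log|(f^n)'(w)|+O(d^{-n/2}).\label{eq:okuexact}
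\end{align}
These estimates quantify results of \cite{ST,Oku12} and the case $k=1$ of a theorem of Berteloot--Dupont--Molino \cite{BDM}. The latter holds on $\bP^k(\bC)$ for every $k$, but has no error term. Our main result supplies one.

\begin{mainth}\label{th:main}
Let $k\ge1$ and $d>1$, and let $\cF$ be a compact set of holomorphic endomorphisms of $\bP^k(\bC)$ of algebraic degree $d$. There is $A>0$ such that for every $f\in\cF$ and every $n\ge2$,
\begin{gather}
 \biggl|L(f)-\frac{1}{nd^{kn}}\sum_{w\in R(f^n)}\log|\det D_wf^n|\biggr|
 \le d^{-n}e^{A\sqrt{n\log n}}.\label{eq:main}
\end{gather}
The sum may be replaced by $\sum_{w\in\Fix(f^n)}\log^+|\det D_wf^n|$, with or without multiplicities. If $k\ge2$, then \eqref{eq:main} also holds with $R^*(f^n)$ in place of $R(f^n)$.
\end{mainth}

A complex rational function has only finitely many non-repelling cycles. This fails for $k\ge2$, and most of our work goes into finding a substitute. The outcome is of interest in itself.

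\begin{mainth}\label{th:count}
Let $\cF$ be as in Theorem \ref{th:main}. There is $A>0$ such that for every $f\in\cF$ and every $n\ge2$, the number of non-repelling fixed points of $f^n$, counted with multiplicity, is at most
\begin{gather}
 d^{(k-1)n}e^{A\sqrt{n\log n}},\label{eq:count}
\end{gather}
and for every $\phi\in C^2(\bP^k)$,
\begin{gather}
 \biggl|\frac{1}{d^{kn}}\sum_{w\in R(f^n)}\phi(w)-\int\phi\,\rd\mu_f\biggr|
 \le d^{-n}e^{A\sqrt{n\log n}}\|\phi\|_{C^2}.\label{eq:equi}
\end{gather}
\end{mainth}

The powers of $d$ in \eqref{eq:main}, \eqref{eq:count} and \eqref{eq:equi} cannot be lowered (Remark \ref{rem:power}). For $k\ge2$, one cannot sum over all periodic points with non-zero Jacobian as in \eqref{eq:oku}, because those averages may be unbounded (Remark \ref{rem:liouville}). We do not know whether the factor $e^{A\sqrt{n\log n}}$ can be replaced by a power of $n$ when $k\ge2$, and in those dimensions we treat only $K=\bC$. For $k=1$, we can remove the hypothesis on the characteristic from \cite[Theorem 1]{Oku15} and settle the order of the error.

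\begin{mainth}\label{th:dimone}
Let $K$ be an algebraically closed field of any characteristic, complete for a non-trivial absolute value. Let $f\in K(z)$ be separable of degree $d>1$. Then, as $n\to\infty$,
\begin{gather}
 \frac1n\sum_{w\in\Fix(f^n):\,(f^n)'(w)\ne0}\log|(f^n)'(w)|
 =d^nL(f)+\sum_c\log[f^n(c),c]+O(1),\label{eq:second}
\end{gather}
where $[\cdot,\cdot]$ is the chordal metric and $c$ runs over the non-periodic critical points of $f$, with multiplicity. Both \eqref{eq:oku} and \eqref{eq:okuexact} hold for $f$. Moreover, there is a complex quadratic polynomial for which the error in \eqref{eq:oku} is not $o(nd^{-n})$.
\end{mainth}

Separability is needed only because otherwise $f'\equiv0$ and $L(f)=-\infty$. Note that in characteristic $p$ periodic points need not equidistribute: the $p^j$-th iterate of $z+z^p$ has just two fixed points.

For $k=1$ and characteristic $0$, Gauthier--Okuyama--Vigny \cite{GOV19,GOV20} obtained locally uniform versions of Okuyama's formula, with truncated multipliers and error $O(d^{-n}\sum_{j|n}j^2)$. The relation between the error and the recurrence of critical points goes back to \cite{Oku15,GOV19}. Our proof of \eqref{eq:second} follows that approach, using algebraic identities that are valid in every characteristic.

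For $k\ge2$, the closest earlier work is that of de Th\'elin--Dinh--Kaufmann \cite{DDK}, which quantifies the equidistribution theorem of Briend--Duval \cite{BD}. They prove equidistribution at an exponential rate and bound the number of non-repelling points by $O(\xi^nd^{kn})$. Their rate $\xi<1$ depends on the H\"older exponent of the Green function of $f$. Theorem \ref{th:count} gives that bound for every $\xi>1/d$ and every $f$. They also show that most periodic points lie in the support of $\mu_f$ and have exponentially large multipliers, which we do not address. See Yap \cite{Yap} for maps of $\bP^2$ over number fields, and \cite{GV,Oku26} for rates of equidistribution when $k=1$.

The proof of Theorem \ref{th:main} rests on two facts. First, a non-expanding periodic orbit is shadowed by an orbit starting on a hypersurface of subexponential degree (Lemma \ref{lem:expand}). Such orbits can be counted by Gromov's volume argument \cite{Gromov}. This is a finite-time analogue of an idea that de Th\'elin \cite{dT} applied to invariant measures; we use Bloch's theorem where he uses Pesin theory. Second, after a very small perturbation, few periodic orbits can shadow one another (Lemma \ref{lem:local}). Here we combine Taylor approximation with B\'ezout's theorem, a method due to Yomdin \cite{Yom85,Yom91}.

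\subsection*{Organization of this article}
Section \ref{sec:background} fixes notation and collects standard facts. Theorem \ref{th:main} is proved in Section \ref{sec:main}, where the central statement is Proposition \ref{prop:branches}. Theorem \ref{th:count} is deduced in Section \ref{sec:count}. Section \ref{sec:dimone}, which is independent of Sections \ref{sec:main} and \ref{sec:count}, proves Theorem \ref{th:dimone}.

\section{Background}\label{sec:background}

General references are \cite{DS} for dynamics on $\bP^k$, \cite{BT} for Monge--Amp\`ere measures of bounded plurisubharmonic (psh) functions, and \cite{BR,FR} for the Berkovich line.

\subsection*{Conventions}
Put $m:=k+1$. On $\bC^m$ we use the Euclidean norm $\|\cdot\|$, the open balls $B(x,s)$, and the coordinates $x^{(1)},\dots,x^{(m)}$. We set $\bD_s:=\{\zeta\in\bC:|\zeta|<s\}$. The operator $\ddc$ is normalized so that the Fubini--Study form $\omega:=\frac12\ddc\log(1+\|x\|^2)$ of $\bP^m\supset\bC^m$ satisfies $\int\omega^m=1$.

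When $f\in\cF$, the letter $C$ stands for a positive constant that depends only on $\cF$ and may change from line to line. The constants in $O(\cdot)$ and the threshold in ``for large $n$'' also depend only on $\cF$.

\subsection*{Homogeneous lifts}
Let $\pi:\bC^m\setminus\{0\}\to\bP^k$ be the projection. For $f\in\cF$, let $F:\bC^m\to\bC^m$ be a homogeneous polynomial lift whose coefficient vector has norm $1$. These lifts form a compact family. Each satisfies $F^{-1}(0)=\{0\}$ and extends to an endomorphism of $\bP^m$ of degree $d$. Put
\begin{gather*}
 J:=\det DF,\quad G:=\lim_{n\to\infty}d^{-n}\log\|F^n\|,\quad G^+:=\max\{G,0\}.
\end{gather*}
Then $G\circ F=dG$ and $G=\log\|\cdot\|+O(1)$. The probability measure $\mu_F:=(\ddc G^+)^m$ is supported on $\{G=0\}$ and satisfies (see \cite{Jonsson,BB})
\begin{gather}
 \pi_*\mu_F=\mu_f,\qquad \int\log|J|\,\rd\mu_F=L(f)+\log d.\label{eq:lift}
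\end{gather}
The function $L$ is continuous, hence bounded on $\cF$.

With multiplicity, $f^n$ has $(d^{mn}-1)/(d^n-1)\le2d^{kn}$ fixed points. Above each fixed point $w$ lie exactly $d^n-1$ fixed points $x$ of $F^n$, all in $\{G=0\}$. By Euler's identity, the eigenvalues of $DF^n(x)$ are those of $D_wf^n$ together with $d^n$. So if $\cR_n$ is the set of repelling fixed points of $F^n$ in $\bC^m$, then
\begin{gather}
 \pi:\cR_n\to R(f^n)\ \text{ is $(d^n-1)$-to-one and onto}.\label{eq:cover}
\end{gather}

Fix $R_0>1$ such that $\|F(x)\|\ge2\|x\|$ for $\|x\|\ge R_0$. Put $\cB:=B(0,R_0+3)$ and fix a Lipschitz constant $\Lambda\ge2$ for $F$ on $\cB$. Both constants are chosen independently of $f\in\cF$. If $\|F^i(x)\|\le R_0+2$ for $0\le i<j$ and $\|x'-x\|\le\Lambda^{-j}$, then by induction
\begin{gather}
 \|F^i(x')-F^i(x)\|\le\Lambda^i\|x'-x\|\qquad(0\le i\le j).\label{eq:lip}
\end{gather}

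\begin{lemma}\label{lem:holder}
Every connected set $X\subset\cB$ satisfies $\diam X\le C(\diam F(X))^{1/d^m}$.
\end{lemma}

\begin{proof}
Fix a coordinate index $\iota$, and put $P(T,w):=\prod_{x\in F^{-1}(w)}(T-x^{(\iota)})$, with multiplicities. This function is holomorphic in $(T,w)$ and monic of degree $d^m$ in $T$. On bounded sets it is bounded, and hence Lipschitz, uniformly in $F$. Fix $w\in F(X)$ and put $\xi:=\diam F(X)$. Since $P(x^{(\iota)},F(x))=0$, we have $|P(x^{(\iota)},w)|\le C\xi$ for $x\in X$. So the $\iota$-th projection of $X$ is a connected subset of a union of $d^m$ closed discs of radius $(C\xi)^{1/d^m}$.
\end{proof}

\subsection*{The map $H=F^n-\Id$}
For given $n$, put $H:=F^n-\Id$. This is a proper polynomial self-map of $\bC^m$ of topological degree $d^{mn}$. We have
\begin{gather}
 \|H(y)\|\le1\quad\Longrightarrow\quad\|F^i(y)\|<R_0\quad(0\le i<n).\label{eq:bounded}
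\end{gather}
Indeed, $\|y\|\ge R_0$ would give $\|H(y)\|\ge\|y\|>1$. Hence $\|F^n(y)\|<R_0+1<2R_0$, which forces \eqref{eq:bounded}. For such $y$, \eqref{eq:lip} and Cauchy's estimates give
\begin{gather}
 \|DF^n\|+\|D^2F^n\|\le e^{Cn}\quad\text{on }B(y,\Lambda^{-n}/2).\label{eq:cauchy}
\end{gather}

\begin{lemma}\label{lem:inverse}
There is $C_1>0$, depending only on $\cF$, with the following property. Suppose that $\|H(y)\|\le1$ and $|\det DH(y)|\ge\eta$, where $0<\eta\le1$, and put $a:=\eta e^{-C_1n}$. Then
\begin{gather*}
 \|H(x)-H(x')\|\ge a\|x-x'\|\quad\text{for }x,x'\in\overline{B(y,a)},
\end{gather*}
and $H$ has an $a^{-1}$-Lipschitz holomorphic right inverse on $B(H(y),a^2)$ that sends $H(y)$ to $y$.
\end{lemma}

\begin{proof}
By \eqref{eq:cauchy}, the least singular value of $DH(y)$ is at least $s:=\eta e^{-Cn}$. If $C_1$ is large, then $a\le s/2$, and \eqref{eq:cauchy} gives $\|DH-DH(y)\|\le s/2$ on $\overline{B(y,a)}$. This proves the inequality and shows that $DH$ is invertible on that ball. The image of $B(y,a)$ is open, and $\|H-H(y)\|\ge a^2$ on $\partial B(y,a)$. So the image contains $B(H(y),a^2)$.
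\end{proof}

\subsection*{Rational functions over valued fields}
Let $K$ and $f$ be as in Theorem \ref{th:dimone}. Equip $K^2$ with the maximum norm, or with the Euclidean norm if $K$ is archimedean, and put $p\wedge q:=p_0q_1-p_1q_0$. The chordal metric is $[\pi(p),\pi(q)]:=|p\wedge q|/(\|p\|\|q\|)$. In this setting we choose the lift $F=(F_0,F_1)$ so that $|\Res F|=1$. Then also $|\Res F^n|=1$, since $\Res F^n$ is a power of $\Res F$.

Define $G$ as above. The function $g:=G-\log\|\cdot\|$ descends to $\bP^1(K)$ and extends continuously to the Berkovich line. Put
\begin{gather*}
 \Phi(z,w):=\log[z,w]-g(z)-g(w)=\log|p\wedge q|-G(p)-G(q),
\end{gather*}
where $z=\pi(p)$ and $w=\pi(q)$. In any characteristic, $\mu_f$ is $f$-invariant, and the extension of $\Phi(\cdot,w)$ to the Berkovich line satisfies
\begin{gather}
 \int\Phi(\cdot,w)\,\rd\mu_f=0\quad\text{for every }w\in\bP^1(K);\label{eq:zero}
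\end{gather}
see \cite[\S2]{Oku15} and \cite[Chapter 10]{BR}.

By Euler's identity, the linear form $v\mapsto F(p)\wedge DF(p)v$ vanishes at $v=p$. Hence
\begin{gather*}
 F(p)\wedge DF(p)v=W(p)\,(p\wedge v)
\end{gather*}
for a form $W$ of degree $2d-2$, the Wronskian of $F$. It is non-zero because $f$ is separable. Its zeros are the critical points of $f$, and we count them with their multiplicities as zeros of $W$. The chordal derivative is
\begin{gather}
 f^\#(\pi(p))=|W(p)|\,\|p\|^2/\|F(p)\|^2.\label{eq:wronskian}
\end{gather}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

For bounded $n\ge2$, the quantities estimated in Theorems \ref{th:main} and \ref{th:count} are bounded on $\cF$ (for $\|\phi\|_{C^2}\le1$), so the estimates hold once $A$ is enlarged. We therefore assume in this section and the next that $n$ is large. We use the scales
\begin{gather*}
 \ell:=\bigl\lceil\sqrt{n\log n}\,\bigr\rceil,\qquad \delta:=\Lambda^{-\ell}/12,\qquad r:=e^{-n^2}.
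\end{gather*}
The strategy is to pull back the Lebesgue measure of $B(0,r)$ by $H$. Pluripotential theory shows that the result is close to $\mu_F$. The next proposition shows that almost all of its mass sits next to repelling fixed points of $F^n$.

\begin{proposition}\label{prop:branches}
There is $C_0>0$, depending only on $\cF$, such that the following holds with $\varepsilon_n:=d^{-n}e^{C_0\sqrt{n\log n}}$. There is a family $\cH$ of at least $(1-\varepsilon_n)d^{mn}$ holomorphic maps $h:B(0,r)\to\bC^m$ with $H\circ h=\Id$. Their images are pairwise disjoint and have diameter at most $e^{Cn}r$. At every point of these images, all eigenvalues of $DF^n$ have modulus $>1$.
\end{proposition}

Let $\Sigma\subset\bC^m$ be the union of the critical set $\{J=0\}$ and the hyperplanes
\begin{gather*}
 \{x^{(\iota)}=c\},\qquad 1\le\iota\le m,\quad c\in\delta^2\bZ[\sqrt{-1}],\quad|c|\le R_0+1.
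\end{gather*}
It is an algebraic hypersurface of degree at most $C\delta^{-4}$.

Let $y$ be a point with $\|H(y)\|<r$. Put $y_j:=F^j(y)$ for $0\le j<n$, and extend this sequence periodically by $y_{j+n}:=y_j$. Define the open sets
\begin{gather*}
 U_j=U_j(y):=\{x\in\bC^m:\|F^i(x)-y_{j+i}\|<\delta\text{ for }0\le i<n\}.
\end{gather*}
Then $U_n=U_0$. Since $\|F^n(y)-y\|<r<\delta\Lambda^{-n}$, \eqref{eq:lip} and \eqref{eq:bounded} show that $F^j(y)\in U_j$ for $0\le j\le n$. Directly from the definition,
\begin{gather}
 B(y_j,\delta)\cap F^{-1}(U_{j+1})\subset U_j.\label{eq:tube}
\end{gather}
We call $y$ \emph{good} if none of $U_0,\dots,U_{n-1}$ meets $\Sigma$, and \emph{bad} otherwise.

\begin{lemma}\label{lem:lift}
Let $y$ be good, $0\le j<n$, and $1/2\le s\le1$. Let $\varphi:\bD_s\to U_{j+1}$ be holomorphic with $\varphi(0)=F^{j+1}(y)$. Then there is a holomorphic map $\psi:\bD_{s-r}\to U_j\cap B(y_j,\delta/2)$ with $F\circ\psi=\varphi$ and $\psi(0)=y_j$.
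\end{lemma}

\begin{proof}
As $y_j\in U_j$, we have $J(y_j)\ne0$. So there is a germ $\psi$ at $0$ with $F\circ\psi=\varphi$ and $\psi(0)=y_j$. Let $u\in(0,s-r]$ be maximal such that this germ extends to a holomorphic map $\bD_u\to B(y_j,\delta)$. By \eqref{eq:tube}, $\psi(\bD_u)\subset U_j$.

Each coordinate of $\psi$ has modulus less than $R_0+1$. Since $U_j\cap\Sigma=\emptyset$, it omits the whole lattice $\delta^2\bZ[\sqrt{-1}]$, and so its image contains no disc of radius $\delta^2$. Bloch's theorem, applied on the disc of center $\zeta$ and radius $u-|\zeta|$, yields
\begin{gather*}
 \|\psi'(\zeta)\|\le\frac{C\delta^2}{u-|\zeta|}\qquad(\zeta\in\bD_u).
\end{gather*}
Given $\zeta\in\bD_u$, put $\zeta':=(1-r^2)\zeta$. Integrating along $[0,\zeta']$, we get
\begin{gather*}
 \|\psi(\zeta')-y_j\|\le C\delta^2\log(r^{-2})=2Cn^2\delta^2.
\end{gather*}
By Cauchy's estimate, $\|\varphi'\|\le\delta/r$ on $\bD_{s-r}$. Hence $\varphi([\zeta',\zeta])$ has diameter at most $r$, and Lemma \ref{lem:holder} gives $\|\psi(\zeta)-\psi(\zeta')\|\le Cr^{1/d^m}$. Both bounds are $o(\delta)$. For large $n$, therefore,
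\begin{gather*}
 \|\psi-y_j\|\le\delta/3\quad\text{on }\bD_u.
\end{gather*}

It remains to show that $u=s-r$. Since $\varphi(\overline{\bD_u})\subset U_{j+1}$, the last bound and \eqref{eq:tube} show that the closure of $\psi(\bD_u)$ is a compact subset of $U_j$. On this set $J$ does not vanish. Thus $\psi'=DF(\psi)^{-1}\varphi'$ is bounded, and $\psi$ extends continuously to $\overline{\bD_u}$. Local inverses of $F$ then extend $\psi$ holomorphically to a larger disc, with values in $B(y_j,\delta)$. If $u<s-r$, this contradicts the maximality of $u$.
\end{proof}

\begin{lemma}\label{lem:expand}
If $y$ is good, then every eigenvalue $\lambda$ of $DF^n(y)$ satisfies $|\lambda|\ge1+\Lambda^{-n}/4$.
\end{lemma}

\begin{proof}
Since $J(y_j)\ne0$ for all $j$, we have $\lambda\ne0$. Let $v$ be a unit eigenvector. Let $\alpha_*$ be the supremum of the numbers $\alpha>0$ for which there is a holomorphic map
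\begin{gather*}
 \varphi:\bD_1\to U_0,\qquad\varphi(0)=F^n(y),\quad\varphi'(0)=\alpha v.
\end{gather*}
As $U_0$ is a bounded neighborhood of $F^n(y)$, we have $0<\alpha_*<\infty$.

Take such a map $\varphi$, regard it as a map into $U_n$, and apply Lemma \ref{lem:lift} for $j=n-1,\dots,0$ in turn. We obtain a holomorphic map $\psi$ on $\bD_{1-nr}$ with
\begin{gather*}
 F^n\circ\psi=\varphi,\qquad\psi(0)=y,\qquad\|F^i\circ\psi-y_i\|<\delta/2\quad(0\le i<n).
\end{gather*}
In particular $\psi'(0)=\alpha v/\lambda$. Put $\theta:=\Lambda^{-n}/2$ and $b:=(1-nr)\lambda/|\lambda|$, and define
\begin{gather*}
 \tilde\varphi(\zeta):=F^n(y)+(1+\theta)(\psi(b\zeta)-y)\qquad(\zeta\in\bD_1).
\end{gather*}
Then $\|\tilde\varphi(\zeta)-\psi(b\zeta)\|\le r+\theta\delta/2<\Lambda^{-n}\delta/2$. By \eqref{eq:lip}, $\tilde\varphi$ takes values in $U_0$. It satisfies $\tilde\varphi(0)=F^n(y)$, and $\tilde\varphi'(0)$ is a positive multiple of $v$. The definition of $\alpha_*$ thus gives
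\begin{gather*}
 (1+\theta)(1-nr)\,\alpha/|\lambda|\le\alpha_*.
\end{gather*}
Letting $\alpha\to\alpha_*$, we get $|\lambda|\ge(1+\theta)(1-nr)\ge1+\theta/2$ for large $n$.
\end{proof}

To count bad points we use the distance
\begin{gather*}
 \dist_n(x,x'):=\max_{0\le i<n}\|F^i(x)-F^i(x')\|.
\end{gather*}
Let $\Sigma'$ be the set of $x\in\Sigma$ such that $\|F^i(x)\|\le R_0+1$ for $0\le i<n$.

\begin{lemma}[cf.\ \cite{Gromov}]\label{lem:gromov}
If $S\subset\Sigma'$ and $\dist_n(x,x')\ge\delta$ for all distinct $x,x'\in S$, then $\#S\le C\delta^{-2k-4}d^{kn}$.
\end{lemma}

\begin{proof}
The map $x\mapsto(x,F(x),\dots,F^{n-1}(x))$ embeds $\Sigma$ as an analytic set $\Gamma\subset(\bC^m)^n$ of pure dimension $k$. The Euclidean balls of radius $\delta/2$ around the images of the points of $S$ are disjoint and lie in $\cB^n$. By Lelong's inequality, the $2k$-dimensional volume of $\Gamma$ in each of them is at least that of a ball of radius $\delta/2$ in $\bC^k$. On $\cB$, the Euclidean K\"ahler form is at most $C\omega$. Hence
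\begin{gather*}
 \delta^{2k}\,\#S\le C\int_\Sigma\Bigl(\sum_{i<n}(F^i)^*\omega\Bigr)^k
 =C\deg\Sigma\cdot\Bigl(\sum_{i<n}d^i\Bigr)^k\le C\delta^{-4}d^{kn},
\end{gather*}
where the integral is computed in the cohomology of $\bP^m$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\|t\|<r$, and let $Y\subset H^{-1}(t)$ have diameter at most $4\delta$ for $\dist_n$. If $|\det DH|\ge r^{m+1}$ on $Y$, then $\#Y\le n^{3m\lceil n/\ell\rceil}$.
\end{lemma}

\begin{proof}
Fix $y\in Y$. Put $p:=\lceil n/\ell\rceil$ and choose integers $0=n_0<\dots<n_p=n$ with $n_{i+1}-n_i\le\ell$. For $0\le i<p$, put $c_i:=F^{n_i}(y)$ and $P_i:=F^{n_{i+1}-n_i}$.

Recall that $12\delta=\Lambda^{-\ell}$. By \eqref{eq:lip}, on $B(c_i,12\delta)$ the map $P_i$ is $\Lambda^{n_{i+1}-n_i}$-Lipschitz and satisfies $\|P_i-P_i(c_i)\|\le1$. By Cauchy's estimates, its homogeneous term of degree $q\ge1$ at $c_i$ is bounded by $2^{-q}$ on $B(c_i,6\delta)$. So its Taylor polynomial $T_i$ of order $n^3$ at $c_i$ satisfies
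\begin{gather*}
 \|P_i-T_i\|\le2^{-n^3}\quad\text{on }B(c_i,6\delta).
\end{gather*}
The polynomial map $T:=T_{p-1}\circ\dots\circ T_0$ has degree at most $n^{3p}$.

Let $y'\in Y$ and $\|x-y'\|\le\delta\Lambda^{-n}$. Then $\|F^{n_i}(x)-c_i\|\le5\delta$ for $i<p$. By induction on $i\le p$,
\begin{gather*}
 \|T_{i-1}\circ\dots\circ T_0(x)-F^{n_i}(x)\|\le i\Lambda^{n_i}2^{-n^3};
\end{gather*}
the right side is less than $\delta$, so for $i<p$ both points lie in $B(c_i,6\delta)$ and the induction continues. In particular,
\begin{gather}
 \|T(x)-F^n(x)\|\le n\Lambda^n2^{-n^3}.\label{eq:taylor}
\end{gather}

Apply Lemma \ref{lem:inverse} at each $y'\in Y$ with $\eta=r^{m+1}$, so that $a=r^{m+1}e^{-C_1n}\le\delta\Lambda^{-n}$. Distinct points of $Y$ are more than $a$ apart, so the balls $B(y',a/2)$ are disjoint. On their boundaries, $\|H-t\|\ge a^2/2\ge e^{-Cn^2}$. For large $n$, this exceeds the right side of \eqref{eq:taylor}. By Rouch\'e's theorem in $\bC^m$, the map $T-\Id-t$ has an isolated zero in each of these balls. By B\'ezout's theorem, it has at most $(n^{3p})^m$ isolated zeros.
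\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:branches}]
The real Jacobian of $H$ is $|\det DH|^2$. So the image under $H$ of $\{x\in\cB:|\det DH(x)|<r^{m+1}\}$ has volume at most $Cr^{2m+2}$, which is less than the volume of $B(0,r)$. In view of \eqref{eq:bounded}, we can choose $t\in B(0,r)$ with $|\det DH|\ge r^{m+1}$ on $H^{-1}(t)$. This fiber consists of $d^{mn}$ distinct points.

Let $S$ be a maximal set as in Lemma \ref{lem:gromov}. If $y\in H^{-1}(t)$ is bad, then some $U_j(y)$ with $0\le j<n$ contains a point of $\Sigma$, and this point lies in $\Sigma'$ by \eqref{eq:bounded}. By maximality, there is $z\in S$ with
\begin{gather*}
 \|F^i(z)-y_{j+i}\|<2\delta\qquad(0\le i<n).
\end{gather*}
The indices $j+i$ run over a full period. So the bad points that share a pair $(j,z)$ form a set of diameter at most $4\delta$ for $\dist_n$. By Lemmas \ref{lem:gromov} and \ref{lem:local} and the choice of $\ell$, the number of bad points in $H^{-1}(t)$ is at most
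\begin{gather*}
 n\cdot C\delta^{-2k-4}d^{kn}\cdot n^{3m\lceil n/\ell\rceil}
 \le d^{kn}e^{C_0\sqrt{n\log n}}=\varepsilon_nd^{mn}
\end{gather*}
for a suitable $C_0$.

Now let $y\in H^{-1}(t)$ be good. By Lemma \ref{lem:expand},
\begin{gather}
 |\det(DF^n(y)-\lambda\,\Id)|\ge(\Lambda^{-n}/4)^m\quad\text{whenever }|\lambda|\le1.\label{eq:gap}
\end{gather}
Taking $\lambda=1$ and using Lemma \ref{lem:inverse}, we get an $e^{Cn}$-Lipschitz right inverse $h$ of $H$ with $h(t)=y$. It is defined on $B(t,e^{-Cn})\supset B(0,r)$, and we restrict it to $B(0,r)$. Its image then has diameter at most $e^{Cn}r$. By \eqref{eq:cauchy}, for $|\lambda|\le1$ the function $\det(DF^n-\lambda\,\Id)$ varies by at most $e^{Cn}r$ on this image. By \eqref{eq:gap}, it does not vanish there.

Let $\cH$ consist of these maps $h$. If the images of two of them meet, then the two maps agree at a point of $B(0,r)$. They agree near that point because $H$ is locally injective on the images, and hence they agree everywhere. So distinct good points give maps with disjoint images.
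\end{proof}

Let $\sigma$ be the Lebesgue measure on $B(0,r)$, normalized to have mass $1$. Put $\nu:=d^{-mn}H^*\sigma$. By \eqref{eq:bounded} and \eqref{eq:cauchy}, this is a probability measure on $B(0,R_0)$ with density at most $e^{Cn^2}$. By Proposition \ref{prop:branches},
\begin{gather}
 \nu=d^{-mn}\sum_{h\in\cH}h_*\sigma+\nu',\qquad0\le\nu'\le\nu,\quad\nu'(\bC^m)\le\varepsilon_n.\label{eq:split}
\end{gather}
The points $h(0)$ are distinct elements of $\cR_n$, and $\#\cR_n\le d^{mn}$. Hence
\begin{gather}
 \#\cR_n\ge(1-\varepsilon_n)d^{mn},\qquad
 \#\bigl(\cR_n\setminus\{h(0):h\in\cH\}\bigr)\le\varepsilon_nd^{mn}.\label{eq:rest}
\end{gather}

\begin{lemma}\label{lem:potential}
Let $\phi=\log|J|$, or let $\phi\in C^2(\bP^m)$ with $\|\phi\|_{C^2}\le1$. Then
\begin{gather*}
 \Bigl|\int\phi\,\rd\nu-\int\phi\,\rd\mu_F\Bigr|\le Cn^2d^{-n}.
\end{gather*}
\end{lemma}

\begin{proof}
We have $\sigma=(\ddc\chi)^m$, where $\chi$ is the psh function equal to $\log\|x\|$ for $\|x\|\ge r$ and to $\log r+(\|x\|^2/r^2-1)/2$ for $\|x\|\le r$. So $\nu=(\ddc V)^m$ with $V:=d^{-n}\chi\circ H$.

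If $\|x\|\le R_0$, then $\|H(x)-F^n(x)\|\le R_0$. Otherwise $\|H(x)-F^n(x)\|\le\|F^n(x)\|/2$. Hence, on all of $\bC^m$,
\begin{gather*}
 \log^+\|H\|=\log^+\|F^n\|+O(1)=G^+\circ F^n+O(1)=d^nG^++O(1).
\end{gather*}
Since $\bigl|\chi-\log^+\|\cdot\|\bigr|\le n^2+1$, it follows that $\sup|V-G^+|\le Cn^2d^{-n}$.

Put $\rho:=\frac12\log(1+\|x\|^2)$. The functions $V-\rho$ and $G^+-\rho$ extend to bounded $\omega$-psh functions on $\bP^m$. Let $\omega_1$ and $\omega_2$ be the associated positive closed currents. Their top powers do not charge the hyperplane at infinity, so $\omega_1^m=\nu$ and $\omega_2^m=\mu_F$. For a bounded $\omega$-psh function $\psi$, integration by parts gives
\begin{gather*}
 \int\psi\,(\omega_1^m-\omega_2^m)
 =\sum_{i=0}^{m-1}\int(V-G^+)\bigl((\omega+\ddc\psi)-\omega\bigr)\wedge\omega_1^i\wedge\omega_2^{m-1-i}.
\end{gather*}
Each term integrates $V-G^+$ against a difference of two probability measures. Therefore
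\begin{gather*}
 \Bigl|\int\psi\,\rd\nu-\int\psi\,\rd\mu_F\Bigr|\le2m\sup|V-G^+|\le Cn^2d^{-n}.
\end{gather*}
As $\nu$ has bounded density, truncation and monotone convergence extend this to all $\omega$-psh functions $\psi$.

A real function of $C^2$-norm at most $1$ becomes $\omega$-psh after division by a fixed constant, which settles the second case. For the first, write $\log|J|=(\deg J)(\psi+\rho)$, where $\psi$ is $\omega$-psh. On $\cB$, which carries both measures, $\rho$ agrees with a fixed smooth function on $\bP^m$.
\end{proof}

\begin{lemma}\label{lem:tail}
$\int\bigl|\log|J|\bigr|\,\rd\nu'\le Cn^3\varepsilon_n$.
\end{lemma}

\begin{proof}
Put $q:=\deg J$. By compactness of the family of lifts, we can choose unitary coordinates in which $|J(1,0,\dots,0)|\ge1/C$. Fix the last $k$ coordinates, and let $a_1,\dots,a_q$ be the roots of $J$ in the first one. Then $|J|^{-1/q}\le C\sum_i|x^{(1)}-a_i|^{-1}$. So the Lebesgue integral of $|J|^{-1/q}$ over $\cB$ is at most $C$. On $\cB$,
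\begin{gather*}
 \bigl|\log|J|\bigr|\le C+n^3+\log^+\frac{e^{-n^3}}{|J|}\le C+n^3+qe^{-n^3/q}|J|^{-1/q}.
\end{gather*}
The measure $\nu'$ has mass at most $\varepsilon_n$ and density at most $e^{Cn^2}$. Hence the integral in question is at most $(C+n^3)\varepsilon_n+Ce^{Cn^2-n^3/q}\le Cn^3\varepsilon_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For $h\in\cH$, the function $J\circ h$ has no zero, so $\log|J\circ h|$ is pluriharmonic. Its mean with respect to $\sigma$ is therefore $\log|J(h(0))|$. By \eqref{eq:lift}, \eqref{eq:split} and Lemmas \ref{lem:potential} and \ref{lem:tail},
\begin{gather*}
 d^{-mn}\sum_{h\in\cH}\log|J(h(0))|=L(f)+\log d+O(n^3\varepsilon_n).
\end{gather*}
For $x\in\cR_n$ we have $\prod_{i<n}|J(F^i(x))|>1$, and each factor is at most $C$. Hence $\bigl|\log|J(x)|\bigr|\le Cn$. By \eqref{eq:rest}, it follows that
\begin{gather}
 d^{-mn}\sum_{x\in\cR_n}\bigl(\log|J(x)|-\log d\bigr)=L(f)+O(n^3\varepsilon_n).\label{eq:upstairs}
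\end{gather}
The map $F$ permutes $\cR_n$, and $\det DF^n(x)=d^n\det D_{\pi(x)}f^n$ for $x\in\cR_n$. By the chain rule and \eqref{eq:cover}, the left side of \eqref{eq:upstairs} equals
\begin{gather*}
 \frac{1-d^{-n}}{nd^{kn}}\sum_{w\in R(f^n)}\log|\det D_wf^n|.
\end{gather*}
This proves \eqref{eq:main} for a suitable $A>C_0$.

Repelling fixed points are simple. By \eqref{eq:cover} and \eqref{eq:rest}, the number of non-repelling fixed points of $f^n$, with multiplicity, is
\begin{gather}
 \frac{d^{mn}-1-\#\cR_n}{d^n-1}\le2\varepsilon_nd^{kn}.\label{eq:nonrep}
\end{gather}
Since $\log^+|\det D_wf^n|\le Cn$ on $\Fix(f^n)$, including these points changes the normalized sum by $O(\varepsilon_n)$. Finally, at most $\sum_{j\le n/2}2d^{kj}=O(d^{kn/2})$ points of $R(f^n)$ have exact period less than $n$. Removing them changes the normalized sum by $O(d^{-kn/2})$, which is $O(d^{-n})$ when $k\ge2$.
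\end{proof}

\begin{remark}\label{rem:liouville}
The direct analogue of \eqref{eq:oku} fails on $\bP^2$. Let $|a|=1$, with $a$ not a root of unity. The map $f(z,w)=(z^2,w^2+(z-a)w)$ extends to an endomorphism of $\bP^2$. The points $(\zeta,0)$ with $\zeta^{2^n-1}=1$ are fixed by $f^n$, and $\det Df(\zeta,0)=2\zeta(\zeta-a)\ne0$. The sum of $\frac1n\log|\det Df^n|$ over these points is
\begin{gather*}
 (2^n-1)\log2+\log|a^{2^n-1}-1|.
\end{gather*}
The other fixed points contribute at most $C4^n$. By Baire's theorem, we can choose $a$ so that $|a^{2^n-1}-1|<\exp(-n4^n)$ for infinitely many $n$. The normalized sums over all fixed points with non-zero Jacobian are then unbounded below.
\end{remark}

\section{Proof of Theorem \ref{th:count}}\label{sec:count}

The bound \eqref{eq:count} follows from \eqref{eq:nonrep}. For \eqref{eq:equi}, we may assume that $\|\phi\|_{C^2}\le1$. The sets $\{G=0\}$, for $f\in\cF$, lie in a fixed compact subset of $\bC^m\setminus\{0\}$. Multiplying $\phi\circ\pi$ by a fixed cut-off function, we get $\tilde\phi\in C^2(\bP^m)$ with $\|\tilde\phi\|_{C^2}\le C$ and $\tilde\phi=\phi\circ\pi$ on $\{G=0\}$. Then
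\begin{align*}
 \int\phi\,\rd\mu_f=\int\tilde\phi\,\rd\mu_F
 &=\int\tilde\phi\,\rd\nu+O(n^2d^{-n})\\
 &=d^{-mn}\sum_{h\in\cH}\tilde\phi(h(0))+O(\varepsilon_n)\\
 &=\frac{1-d^{-n}}{d^{kn}}\sum_{w\in R(f^n)}\phi(w)+O(\varepsilon_n).
\end{align*}
The first line uses \eqref{eq:lift} and Lemma \ref{lem:potential}. The second uses \eqref{eq:split} and the bound on diameters in Proposition \ref{prop:branches}. The third uses \eqref{eq:rest} and \eqref{eq:cover}. Since $\#R(f^n)\le2d^{kn}$, this gives \eqref{eq:equi}.\qed

\begin{remark}\label{rem:power}
Let $f=[x_0^d:\dots:x_k^d]$, so that $L(f)=k\log d$. The set $R(f^n)$ consists of the $(d^n-1)^k$ fixed points of $f^n$ with no zero coordinate, and $|\det D_wf^n|=d^{kn}$ at each of them. So the left side of \eqref{eq:main} is asymptotic to $k^2(\log d)d^{-n}$. The number of non-repelling fixed points is asymptotic to $(k+1)d^{(k-1)n}$. For $\phi=1$, the left side of \eqref{eq:equi} is asymptotic to $kd^{-n}$.
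\end{remark}

\section{Proof of Theorem \ref{th:dimone}}\label{sec:dimone}

We use the notation of the last part of Section \ref{sec:background}. Constants now depend on the rational function $f$.

\begin{lemma}\label{lem:identities}
We have
\begin{gather}
 \log f^\#=L(f)+\sum_c\Phi(\cdot,c)+2g\circ f-2g,\label{eq:derivative}\\
 \Phi(f^n(z),z)=\sum_{w\in\Fix(f^n)}\Phi(z,w)\qquad(z\in\bP^1(K),\ n\ge1),\label{eq:fixed}
\end{gather}
where $c$ runs over all critical points and both sums count multiplicities.
\end{lemma}

\begin{proof}
Factor $W$ into linear forms in \eqref{eq:wronskian}, and use $G\circ F=dG$. This gives \eqref{eq:derivative} with some constant in place of $L(f)$. The identity extends to the Berkovich line by continuity. Integrating it against the invariant measure $\mu_f$ and using \eqref{eq:zero}, we see that the constant is $L(f)$. (In characteristic $0$, \eqref{eq:derivative} is \cite[Lemma 2.4]{Oku15}.)

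The lift $F^n$ has the same function $G$ as $F$, and $|\Res F^n|=1$. So it suffices to prove \eqref{eq:fixed} for $n=1$. Write
\begin{gather*}
 Q(p):=F(p)\wedge p=\prod_{i=0}^d(p\wedge P_i),\qquad F(P_i)=a_iP_i.
\end{gather*}
Then $(d-1)G(P_i)=\log|a_i|$, and for $z=\pi(p)$,
\begin{gather*}
 \Phi(f(z),z)=\log|Q(p)|-(d+1)G(p)=\sum_i\Phi(z,\pi(P_i))+\sum_iG(P_i).
\end{gather*}
It is thus enough to show that $\prod_ia_i=\pm\Res F$. Conjugation by $\mathrm{SL}_2(K)$ changes neither side, so we may assume that $b:=Q(0,1)=F_0(0,1)$ is non-zero. Up to sign, $b$ is the product of the first coordinates of the $P_i$. Therefore
\begin{gather*}
 \Res(Q,F_0)=\pm\prod_iF_0(P_i)=\pm b\prod_ia_i.
\end{gather*}
Since $Q=p_1F_0-p_0F_1$, we also have $\Res(Q,F_0)=\pm\Res(p_0F_1,F_0)=\pm b\Res F$.
\end{proof}

The next lemma is a variant of Przytycki's \cite[Lemma 1]{Prz}.

\begin{lemma}\label{lem:recurrence}
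If $c$ is a non-periodic critical point, then $\log[f^n(c),c]=O(n)$.
\end{lemma}

\begin{proof}
The map $f$ is $\Lambda$-Lipschitz for the chordal metric, for some $\Lambda\ge2$ (see \cite[Theorem 2.14]{Silverman} for non-archimedean $K$). By Taylor expansion at $c$, its Lipschitz constant on the closed ball of small radius $s$ around $c$ is $O(s)$. Hence there is $s_0>0$ such that, for every $n\ge1$, the map $f^n$ is $\frac12$-Lipschitz on the closed ball of radius $s_0\Lambda^{-n}$ around $c$.

If $[f^n(c),c]>s_0\Lambda^{-n}/2$ for all $n$, we are done. Otherwise some $f^n$ is a contraction of this complete ball into itself. The orbit of $c$ then converges to a cycle. As $c$ is not periodic, it follows that $\inf_{j\ge1}[f^j(c),c]>0$.
\end{proof}

\begin{lemma}\label{lem:quadratic}
There is $t\in\bC$ such that $0$ is not periodic under $f_t(z):=z^2+t$ and $|f_t^n(0)|<(2/3)^n$ for infinitely many $n$.
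\end{lemma}

\begin{proof}
Put $Q_n(t):=f_t^n(0)$, and let $M$ be the Mandelbrot set. Let $V_0$ be a disc around $-2\in\partial M$ on which the fixed point $\beta(t)$ with $\beta(-2)=2$ is holomorphic and its multiplier $\lambda(t)$ has modulus $>3$. The point $0$ is not periodic when $t\in\partial M$. By Baire's theorem in $\partial M\cap V_0$, it suffices to prove the following: if a disc $V\subset V_0$ meets $\partial M$, then $\{|Q_n|<(2/3)^n\}$ meets $\partial M\cap V$ for arbitrarily large $n$.

The family $(Q_n)$ is not normal on $V$, so by Montel's theorem it does not omit both $\beta$ and $-\beta$. Hence $Q_q(t_0)=\beta(t_0)$ for some $t_0\in V$ and $q\ge1$. In particular, $0$ is not periodic under $f_{t_0}$. Let $\psi_t$ be the entire function, depending holomorphically on $t$, such that
\begin{gather*}
 \psi_t(0)=\beta(t),\qquad\psi_t'(0)=1,\qquad f_t(\psi_t(w))=\psi_t(\lambda(t)w).
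\end{gather*}
The set of values omitted by $\psi_{t_0}$ is backward invariant, so Picard's theorem shows that $\psi_{t_0}$ has a zero $w_0$. This zero is simple, since the critical values of $\psi_{t_0}$ are among the $Q_i(t_0)$, $i\ge1$.

Near $t_0$, write $Q_q(t)=\psi_t(s(t))$ with $s(t_0)=0$. By non-normality $s\not\equiv0$, so $s(t)\sim b(t-t_0)^l$ with $b\ne0$ and $l\ge1$. Choose $\tau$ with $\tau^l=\lambda(t_0)$. For $t=t_0+\tau^{-j}u$ and $j\to\infty$, we have
\begin{gather*}
 \lambda(t)^js(t)\to bu^l,\qquad Q_{q+j}(t)=\psi_t(\lambda(t)^js(t))\to\psi_{t_0}(bu^l),
\end{gather*}
locally uniformly in $u$. Apply Hurwitz's theorem on a small disc around a solution of $bu^l=w_0$. For large $n=q+j$, we get zeros $t_n\to t_0$ of $Q_n$ with $\lambda(t_n)^js(t_n)\to w_0$. The component $\Omega_n$ of $\{|Q_n|<(2/3)^n\}$ containing $t_n$ lies in the rescaled disc, and hence in $V$. By the chain rule,
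\begin{gather*}
 (f_t^{n-1})'(t)=(f_t^{q-1})'(t)\cdot\frac{\psi_t'(\lambda(t)^js(t))}{\psi_t'(s(t))}\cdot\lambda(t)^j.
\end{gather*}
At $t=t_n$ the first two factors have non-zero limits. So $|(f_{t_n}^{n-1})'(t_n)|\ge3^n$ for large $n$.

Since $Q_{2n}(t)=f_t^{n-1}(t+Q_n(t)^2)$ and $Q_n(t)=f_t^{n-1}(t)$, the quotient $(Q_{2n}-Q_n)/Q_n^2$ is a polynomial whose value at $t_n$ is $(f_{t_n}^{n-1})'(t_n)$. If $\Omega_n\subset M$, then $|Q_{2n}-Q_n|\le4$ on $\overline{\Omega_n}$, and the maximum principle gives $3^n\le4(9/4)^n$. This is false for large $n$. As $t_n\in M$, the connected set $\Omega_n$ must meet $\partial M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dimone}]
Let $S_n$ be the set of fixed points of $f^n$ with multiplier $0$. These fixed points are simple. They lie in a finite set independent of $n$, namely the union of the critical cycles. Let $X_n$ be the family of the remaining fixed points, listed with multiplicity, so that $\#X_n=d^n+O(1)$. The map $f$ is locally invertible at these points, so it permutes them and preserves their multiplicities.

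Let $A_n$ be the left side of \eqref{eq:second}. Multiple fixed points have multiplier $1$, so counting multiplicities does not affect $A_n$. By the chain rule and \eqref{eq:derivative},
\begin{gather*}
 A_n=\sum_{w\in X_n}\log f^\#(w)=d^nL(f)+\sum_c\sum_{w\in X_n}\Phi(c,w)+O(1),
\end{gather*}
where $c$ runs over all critical points. If $f^n(c)\ne c$, then \eqref{eq:fixed} gives
\begin{gather*}
 \sum_{w\in X_n}\Phi(c,w)=\Phi(f^n(c),c)-\sum_{w\in S_n}\Phi(c,w)=\log[f^n(c),c]+O(1),
\end{gather*}
and this is $O(1)$ when $c$ is periodic. If $f^n(c)=c$, then $(f^n)'(c)=0$, so $\Phi(f^n(z),z)-\Phi(z,c)\to0$ as $z\to c$. In this case \eqref{eq:fixed} gives
\begin{gather*}
 \sum_{w\in X_n}\Phi(c,w)=-\sum_{w\in S_n\setminus\{c\}}\Phi(c,w)=O(1).
\end{gather*}
This proves \eqref{eq:second}, and \eqref{eq:oku} follows by Lemma \ref{lem:recurrence}.

We pass to exact periods by M\"obius inversion, as in \cite{Oku15}. Let $A_n^*$ be the part of $A_n$ that comes from $\Fix^*(f^n)$. Then $A_n=\sum_{j|n}A_j^*$ and $A_j=O(d^j)$, so $A_n^*=A_n+O(d^{n/2})$. For large $n$, no point of exact period $n$ has multiplier $0$. This proves \eqref{eq:okuexact}.

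Finally, let $f$ be the polynomial of Lemma \ref{lem:quadratic}. Its only non-periodic critical point is $0$. By \eqref{eq:second}, we have $A_n-2^nL(f)\le-n\log(3/2)+O(1)$ for infinitely many $n$. So the error in \eqref{eq:oku} is not $o(n2^{-n})$.
\end{proof}

\end{document}
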